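\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\defin}[1]{{\em #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Prob}{\mathsf P}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{Rigidity of measurable coboundaries\\ and Kirillov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Two ergodic measure preserving automorphisms with the same measurable
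  coboundaries are shown to be isomorphic up to time reversal. The
  coefficients may lie in any nontrivial Polish group, and for a
  nonabelian group the automorphisms must coincide. This settles a
  conjecture of Kirillov. More generally, an exact criterion is found for
  all coboundaries of one automorphism to be coboundaries of another. No
  algebraic relation between the two is assumed, and no invariant measure
  is needed.
\end{abstract}

\section{Introduction and main theorems}
\label{sec:intro}

How much of a measure preserving automorphism $T$ can be recovered from the
set of its coboundaries $v\circ T-v$? A conjecture attributed to Kirillov
asserts that automorphisms with the same coboundaries are isomorphic. For
this cohomology see \cite{kirillov}. The conjecture is recorded as
unanswered by Knill (\cite{knill}, Section 2), who works with coefficients
in $\Z/2\Z$, so that the coboundaries are the sets $E\sd T^{-1}E$.

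For real coefficients the problem was taken up by Kornfeld \cite{kornfeld}.
He proved that if ergodic automorphisms $S$ and $T$ commute and each
coboundary of $S$ is a coboundary of $T$, then $S$ is a power of $T$.
Kornfeld and Losert \cite{kornfeldlosert} went on to the pairs generating a
nilpotent or a virtually solvable group. Sanadhya \cite{sanadhya} treated
commuting Borel automorphisms. In topological dynamics, Ormes \cite{ormes}
showed that an orbit equivalence of minimal Cantor systems which preserves
the continuous real coboundaries exists only when the systems are conjugate
up to time reversal.

Below the problem is solved for arbitrary pairs and for all Polish groups of
coefficients. We show that the equation $v\circ T-v=u\circ S-u$ has a
measurable solution $v$ for every $u$ only if it can be solved by an
explicit finite sum (Theorem \ref{thm:incl}). The proof tests the equation
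on random functions $u$. It follows that Kirillov's conjecture is true up to
the replacement of $T$ by $T^{-1}$ (Theorem \ref{thm:eq}), and this
qualification cannot be removed (Example \ref{ex:anzai}).

Throughout, $X$ is a standard Borel space with a probability measure $\mu$.
Sets and functions are Borel, and null sets are neglected unless the
contrary is stated. An \defin{automorphism} is a Borel bijection of $X$
which preserves the class of null sets in both directions. It is
\defin{aperiodic} if almost all its orbits are infinite. It is
\defin{conservative} if, for every set $Y$, almost every point of $Y$
returns to $Y$ infinitely often in positive and in negative time. The
measure preserving automorphisms are conservative by Poincar\'e's theorem.
When $\mu$ has no atoms, every ergodic automorphism is conservative and
aperiodic.

For a Polish group $G$ we denote by $B(T,G)$ the set of
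\defin{coboundaries}, i.e.\ of the functions
\begin{equation*}
  f(x)=v(x)^{-1}v(Tx)
\end{equation*}
with a measurable \defin{transfer function} $v:X\to G$. The letter $A$
stands for an abelian Polish group, and then we write $f=v\circ T-v$. The
orbit and the half-orbit of a point are
\begin{equation*}
  O_T(x)=\{T^nx:n\in\Z\},\qquad H_T(x)=\{T^nx:n\geq0\}.
\end{equation*}

\begin{definition}
  Let $T$ be aperiodic. A bijection $S$ \defin{commensurates} $T$ at a point
  $x$ if $SO_T(x)=O_T(x)$ and the set $SH_T(x)\sd H_T(x)$ is finite. The
  automorphisms which commensurate $T$ almost everywhere form the group
  $\Com(T)$.
\end{definition}

In other words, $S$ permutes the orbit, and only finitely many points jump
over any given place in it. The condition depends on the orbit of $x$ only.
It is familiar from quantitative orbit equivalence, see
\cite{cjlt}, \cite{lemaitre} and, for the group itself, \cite{derimay}. Its
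relevance to coboundaries comes from the following formula.

\begin{lemma}
  \label{lem:formula}
  Let $S\in\Com(T)$ and let $u:X\to A$ be measurable. Then the function
  \begin{equation}
    \label{eq:formula}
    v(x)=\sum_{y\in H_T(x)\setminus SH_T(x)}u(y)
        \;-\sum_{y\in SH_T(x)\setminus H_T(x)}u(y)
  \end{equation}
  is measurable and satisfies $v\circ T-v=u\circ S-u$.
\end{lemma}

\begin{proof}
  The sums run over finite subsets of $O_T(x)$ which depend measurably on
  $x$. The coefficient of $u(y)$ is $\eta_x(y)$, where
  $\eta_x=\one_{H_T(x)}-\one_{SH_T(x)}$. Since
  $H_T(Tx)=H_T(x)\setminus\{x\}$, we have
  $\eta_{Tx}-\eta_x=\one_{\{Sx\}}-\one_{\{x\}}$.
\end{proof}

Our principal result is the converse. Let $\mathfrak M$ be the measure
algebra of $X$ with the complete metric $\mu(E\sd E')$.

\begin{theorem}
  \label{thm:incl}
  Let $T$ be a conservative aperiodic automorphism, let $S$ be any
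  automorphism, and let $a\in A$, $a\neq0$. Then the three conditions below
  are equivalent.
  \begin{enumerate}
    \item $B(S,A)\subset B(T,A)$.
    \item The sets $E$ for which $(\one_E\circ S-\one_E)\,a\in B(T,A)$ form a
      nonmeager subset of $\mathfrak M$.
    \item $S\in\Com(T)$.
  \end{enumerate}
\end{theorem}

In particular, the inclusion does not depend on the choice of $A\neq0$.

For a $T$-invariant measurable function $\varepsilon:X\to\{1,-1\}$ we put
$T^\varepsilon x=T^{\varepsilon(x)}x$.

\begin{theorem}
  \label{thm:eq}
  Let $S$ and $T$ be conservative and aperiodic, and let $A\neq0$. Then
  $B(S,A)=B(T,A)$ if and only if
  \begin{equation}
    \label{eq:flip}
    S=UT^\varepsilon U^{-1}
  \end{equation}
  for some $U\in\Com(T)$ and some $T$-invariant $\varepsilon:X\to\{1,-1\}$.
\end{theorem}

Such a $U$ acts as a power of $T$ on each piece of a countable partition, so
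it preserves every $T$-invariant measure. If $T$ is ergodic then
$\varepsilon$ is constant. Hence \defin{two ergodic measure preserving
automorphisms of a nonatomic space which have the same coboundaries are
isomorphic, or else each is isomorphic to the inverse of the other}.

With nonabelian coefficients there is no ambiguity at all.

\begin{theorem}
  \label{thm:nonab}
  Let $G$ be a nonabelian Polish group. Let $S$ and $T$ be aperiodic, and let
  $T$ be conservative. If $B(S,G)\subset B(T,G)$ then $S=T$.
\end{theorem}

The main estimate is obtained in Section \ref{sec:random}. Theorems
\ref{thm:incl} and \ref{thm:eq} are deduced from it in Section
\ref{sec:abelian}, and Theorem \ref{thm:nonab} in Section
\ref{sec:nonabelian}. Three examples illustrate the statements.

\begin{example}
  \label{ex:anzai}
  We always have $B(T^{-1},A)=B(T,A)$. Anzai \cite{anzai} constructed an
  ergodic measure preserving $T$ which is not isomorphic to $T^{-1}$. So, for
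  abelian coefficients, Kirillov's conjecture fails if time reversal is not
  allowed. By Theorem \ref{thm:eq} this is the only way in which it fails.
\end{example}

\begin{example}
  Let $F$ be a set of positive measure such that $T^{-1}F$, $F$ and $TF$ are
  disjoint. Let $U$ interchange $x$ and $Tx$ for $x\in F$ and fix all other
  points. Then $S=UTU^{-1}$ has the same $A$-valued coboundaries as $T$,
  although $S=T^2$ on $T^{-1}F$. Thus $U$ cannot be dropped from
  \eqref{eq:flip}.
\end{example}

\begin{example}
  Let $T$ in Theorem \ref{thm:incl} be ergodic, and let
  $B(S,A)\subset B(T,A)$. Then $Sx=T^{n(x)}x$. If $S$ commutes with $T$, the
  function $n$ is $T$-invariant, hence constant. This gives Kornfeld's
  theorem for every $A\neq0$. In particular, two irrational rotations with
  the same $\Z/2\Z$-valued coboundaries are equal or mutually inverse.
\end{example}

\section{Random transfer functions}
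\label{sec:random}

The ergodic sum of a coboundary is small whenever the transfer function
takes close values at the two ends of the orbit segment. This is the easy
half of Schmidt's tightness criterion \cite{schmidt}. Playing it against a
lower bound for the spread of the sums is a known way to exclude measurable
solutions; see \cite{lyubich} for the case of lacunary trigonometric sums.
In our situation nothing is known about the dynamics, so the spread has to
be supplied by a random choice of the function. We use an elementary
estimate of Littlewood--Offord type.

\begin{lemma}
  \label{lem:spread}
  For each $t\in(0,1)$ there is a number $N$ with the following property. Let
  $\xi_1,\dots,\xi_l$ be independent, with $\Prob(\xi_i=1)=t$ and
  $\Prob(\xi_i=0)=1-t$. Let $c_1,\dots,c_l$ be integers, at least $N$ of which
  are $\pm1$. If a set $K\subset\Z$ contains no two consecutive integers, then
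  \begin{equation*}
    \Prob\Big(\sum_i c_i\xi_i\in K\Big)\leq\frac23 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Choose $n$ so large that a binomial variable $\beta$ with parameters $n,t$
  takes each value with probability at most $1/3$, and put $N=2n$. Some $n$
  of the coefficients are all equal to $1$ or all equal to $-1$. After
  conditioning on the other variables, and translating and possibly
  reflecting $K$, we have to estimate $\Prob(\beta\in K)$. By the assumption
  on $K$,
  \begin{equation*}
    \Prob(\beta\in K)+\Prob(\beta+1\in K)\leq1 .
  \end{equation*}
  The binomial distribution is unimodal, so
  \begin{equation*}
    \Prob(\beta\in K)-\Prob(\beta+1\in K)
    \leq\sum_k\big(\Prob(\beta=k)-\Prob(\beta=k-1)\big)^+
    =\max_k\Prob(\beta=k)\leq\frac13 .
  \end{equation*}
  Adding the two inequalities gives the result.
\end{proof}

Now let $T,S_1,\dots,S_r$ be arbitrary automorphisms, and let
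$k_1,\dots,k_r$ be measurable functions with integer values. With a point
$x$ and a number $n\geq1$ we associate the finitely supported functions
\begin{equation*}
  \kappa_x=\sum_{i=1}^r k_i(x)\one_{\{S_ix\}},\qquad
  \kappa_{x,n}=\sum_{j=0}^{n-1}\kappa_{T^jx}
\end{equation*}
on $X$. Let $D_n(x)$ be the number of points $y$ with
$\kappa_{x,n}(y)=\pm1$. Fix $a\in A$, $a\neq0$, and set
\begin{equation*}
  f_E(x)=\sum_{y\in E}\kappa_x(y)\,a .
\end{equation*}
Up to a null set, $f_E$ depends only on the class of $E$ in $\mathfrak M$.

\begin{prop}
  \label{prop:main}
  Suppose that $\mathcal C=\{E:f_E\in B(T,A)\}$ is nonmeager in
  $\mathfrak M$. Then for each $\delta\in(0,1)$ there are a number $N$ and a
  set $Y$ with $\mu(X\setminus Y)\leq12\delta$ such that
  \begin{equation}
    \label{eq:bound}
    D_n(x)<N\quad\text{whenever }x\in Y,\ T^nx\in Y,\ n\geq1 .
  \end{equation}
\end{prop}

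\begin{proof}
  Choose an open neighborhood $V$ of zero in $A$ such that the set $W=V-V$
  satisfies $a\notin W-W$. Then $K=\{k\in\Z:ka\in W\}$ contains no two
  consecutive integers.

  First we make the transfer functions almost independent of $E$. The
  measurable maps $X\to A$ form a separable metrizable group under
  convergence in measure. This group is therefore a countable union of sets
  $\mathcal V_i$ such that
  \begin{equation*}
    \mu\{x:v(x)-v'(x)\notin V\}<\delta,\qquad v,v'\in\mathcal V_i .
  \end{equation*}
  Let $\mathcal C_i$ consist of those $E$ for which $f_E$ has a transfer
  function in $\mathcal V_i$. Since $\mathcal C=\bigcup_i\mathcal C_i$ is
  nonmeager, we can fix $i$, a set $E_0\in\mathcal C_i$ and $\rho\in(0,1)$
  such that $\mathcal C_i$ is dense in the open ball of radius $\rho$ about
  $E_0$. Let $v_0\in\mathcal V_i$ be a transfer function of $f_{E_0}$.

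  Take an increasing sequence of finite algebras $\mathcal A_m$ of Borel sets
  whose union separates the points of $X$. Call $C\in\mathcal A_m$
  \defin{small} if $\mu(C)<\rho$. For every $m$ and every small
  $C\in\mathcal A_m$ choose $E_{m,C}\in\mathcal C_i$ with
  \begin{equation}
    \label{eq:approx}
    \mu\big(E_{m,C}\sd(E_0\sd C)\big)<2^{-m}|\mathcal A_m|^{-1}.
  \end{equation}
  Subtracting $v_0$ from a transfer function of $f_{E_{m,C}}$ which lies in
  $\mathcal V_i$, we get a function $w_{m,C}$ such that
  \begin{equation}
    \label{eq:w}
    w_{m,C}\circ T-w_{m,C}=f_{E_{m,C}}-f_{E_0},\qquad
    \mu\{x:w_{m,C}(x)\notin V\}<\delta .
  \end{equation}
  Put $s=1-2\cdot\one_{E_0}$, so that $s=\pm1$ and
  $\one_{E_0\sd C}-\one_{E_0}=s\one_C$. By \eqref{eq:approx} and the
  Borel--Cantelli lemma, for almost every $y$ there is $m(y)$ such that
  \begin{equation}
    \label{eq:exact}
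    \one_{E_{m,C}}(y)-\one_{E_0}(y)=s(y)\one_C(y)
  \end{equation}
  for all $m\geq m(y)$ and all small $C\in\mathcal A_m$. Let $X_0$ be a set of
  full measure, invariant under $T,S_1,\dots,S_r$, at each point of which
  $m(y)$ is defined and all the countably many equations in \eqref{eq:w}
  hold.

  Next we let $C$ be random. Put $t=\delta\rho$, and let $N$ be given by Lemma
  \ref{lem:spread}. Form $C_m\in\mathcal A_m$ by including each atom of
  $\mathcal A_m$ independently with probability $t$. The expectation of
  $\mu(C_m)$ is $t$, so $C_m$ fails to be small with probability at most
  $\delta$. Define
  \begin{equation*}
    p_m(x)=1-\Prob\big(C_m\text{ is small and }w_{m,C_m}(x)\in V\big).
  \end{equation*}
  Then $0\leq p_m\leq1$, and $\int p_m\,d\mu\leq2\delta$ by \eqref{eq:w}.

  Let $x\in X_0$ and $D_n(x)\geq N$. Take $m$ so large that the points $y$ of
  the support of $\kappa_{x,n}$ lie in distinct atoms of $\mathcal A_m$ and
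  satisfy $m\geq m(y)$. If $C_m$ is small, then \eqref{eq:w} and
  \eqref{eq:exact} give
  \begin{equation*}
    w_{m,C_m}(T^nx)-w_{m,C_m}(x)
    =\Big(\sum_y\kappa_{x,n}(y)\,s(y)\,\one_{C_m}(y)\Big)a .
  \end{equation*}
  With probability at least $1-p_m(x)-p_m(T^nx)$ the set $C_m$ is small and
  the left side lies in $W$, so the integer in parentheses lies in $K$. But
  the variables $\one_{C_m}(y)$ are independent, and by Lemma
  \ref{lem:spread} the last event has probability at most $2/3$.
  Consequently,
  \begin{equation}
    \label{eq:two}
    p_m(x)+p_m(T^nx)\geq\frac13\qquad\text{for all sufficiently large }m .
  \end{equation}

  Finally, we pass to the limit in $m$. Let $p$ be the weak limit in
  $L_2(\mu)$ of a subsequence of $(p_m)$. By Mazur's theorem, for each $l$
  there is a convex combination $q_l$ of the functions $p_m$, $m\geq l$, with
  $\|q_l-p\|_2<2^{-l}$. Then $q_l\to p$ almost everywhere, $p\geq0$, and
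  $\int p\,d\mu\leq2\delta$. Let $Y$ be the set of $x\in X_0$ at which
  $\lim q_l(x)$ exists and is less than $1/6$. Its complement has measure at
  most $12\delta$. If $x$ and $T^nx$ belong to $Y$, then
  $q_l(x)+q_l(T^nx)<1/3$ for large $l$. This is incompatible with
  \eqref{eq:two}, so $D_n(x)<N$.
\end{proof}

The first consequence is well known for the classical groups of
coefficients. We shall need it for an arbitrary $A$.

\begin{cor}
  \label{cor:noncob}
  Let $T$ be conservative and aperiodic, let $\mu(F)>0$ and $a\neq0$. Then
  $\one_E\,a\notin B(T,A)$ for some $E\subset F$.
\end{cor}

\begin{proof}
  Otherwise Proposition \ref{prop:main} applies to
  $\kappa_x=\one_F(x)\one_{\{x\}}$. Here $D_n(x)$ counts the visits of
  $x,\dots,T^{n-1}x$ to $F$. For small $\delta$ we have $\mu(Y\cap F)>0$, and
  a point which returns to $Y\cap F$ infinitely often violates
  \eqref{eq:bound}.
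\end{proof}

\section{Abelian coefficients}
\label{sec:abelian}

Let $T$ be aperiodic, and write $I_n(x)=\{x,Tx,\dots,T^{n-1}x\}$. For
$\kappa_x=\one_{\{Sx\}}-\one_{\{x\}}$ we have
\begin{equation}
  \label{eq:D}
  f_E=(\one_E\circ S-\one_E)\,a,\qquad D_n(x)=|SI_n(x)\sd I_n(x)| .
\end{equation}
The passage from \eqref{eq:bound} to commensuration uses only recurrence.

\begin{lemma}
  \label{lem:recur}
  Let $T$ be conservative and aperiodic, and let $S$ be any Borel bijection
  of $X$. Suppose that almost all of $X$ is covered by sets $Y_1,Y_2,\dots$
  such that $|SI_n(x)\sd I_n(x)|<N_j$ whenever $x,T^nx\in Y_j$. Then $S$
  commensurates $T$ almost everywhere.
\end{lemma}

\begin{proof}
  Almost every $x$ belongs to some $Y_j$ and returns to it infinitely often
  in both directions. Fix such an $x$ with an infinite orbit. As
  $n\to\infty$, the functions $\one_{SI_n(x)}-\one_{I_n(x)}$ converge
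  pointwise to $\one_{SH_T(x)}-\one_{H_T(x)}$. Taking the limit along the
  return times, we obtain $|SH_T(x)\sd H_T(x)|<N_j$.

  To see that $S$ preserves the orbits, consider
  \begin{equation*}
    Z=\{z:Sz\notin O_T(z)\ \text{ or }\ S^{-1}z\notin O_T(z)\}.
  \end{equation*}
  Every finite subset of $O_T(x)$ lies in a segment $I=I_n(x')$ with
  $x',T^nx'\in Y_j$. If $z\in Z\cap I$, then either $Sz\in SI\setminus I$ or
  $z\in I\setminus SI$. Hence $|Z\cap I|\leq|SI\sd I|<N_j$. Thus $Z$ meets
  almost every orbit in a finite set. As $T$ is conservative, $Z$ is null,
  and so is $\bigcup_nT^nZ$. Outside this union $SO_T(x)=O_T(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incl}]
  $(1)\Rightarrow(2)$ is Baire's theorem, and $(3)\Rightarrow(1)$ is Lemma
  \ref{lem:formula}. Under (2), we apply Proposition \ref{prop:main} to
  \eqref{eq:D} with $\delta=2^{-j}$, $j\geq1$. This yields the sets $Y_j$
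  required in Lemma \ref{lem:recur}, and (3) follows.
\end{proof}

The next lemma is Katznelson's argument for Belinskaya's theorem
\cite{belinskaya}, see \cite{cjlt} (Appendix A). We include the proof to make
clear that it needs neither ergodicity nor an invariant measure.

\begin{lemma}
  \label{lem:katz}
  Let $S$ and $T$ be aperiodic automorphisms with the same orbits, and let
  $S\in\Com(T)$. Then \eqref{eq:flip} holds with some $U\in\Com(T)$ and some
  $T$-invariant $\varepsilon$.
\end{lemma}

\begin{proof}
  Let $H=H_T(x)$. A point $y$ belongs to $SH\sd H$ if and only if exactly one
  of $y$ and $S^{-1}y$ is in $H$. So the sequence $\one_H(S^nx)$, $n\in\Z$,
  changes its value finitely many times. It takes both values infinitely
  often, since $S$ and $T$ have the same orbits. Therefore $H$ differs by a
  finite set from exactly one of $H_S(x)$ and $H_{S^{-1}}(x)$. Put
  $\varepsilon(x)=1$ in the first case and $\varepsilon(x)=-1$ in the second.
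  This function is measurable and constant on orbits. Replacing $S$ by
  $S^\varepsilon$, we may assume that $\varepsilon=1$.

  For $x$ and $y$ in the same orbit let
  \begin{equation*}
    d(x,y)=|H_S(y)\setminus H_T(x)|-|H_T(x)\setminus H_S(y)| .
  \end{equation*}
  Then $d(x,Sy)=d(x,y)-1$ and $d(Tx,y)=d(x,y)+1$. Hence there is a unique
  point $y=Ux$ with $d(x,y)=0$, and $UT=SU$. The map $U$ is measurable, and
  the last identity shows that it is a bijection of each orbit. So it is an
  automorphism. Finally, $UH_T(x)=H_S(Ux)$ differs from $H_T(x)$ by a finite
  set, i.e.\ $U\in\Com(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
  If $B(S,A)=B(T,A)$, then $S\in\Com(T)$ and $T\in\Com(S)$ by Theorem
  \ref{thm:incl}. In particular, $S$ and $T$ have the same orbits, and Lemma
  \ref{lem:katz} gives \eqref{eq:flip}.

  Conversely, $\Com(T^\varepsilon)=\Com(T)$, because the complement of a
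  forward half-orbit is a backward half-orbit. So \eqref{eq:flip} implies
  \begin{equation*}
    \Com(S)=U\Com(T^\varepsilon)U^{-1}=\Com(T).
  \end{equation*}
  This group contains both $S$ and $T$, and Lemma \ref{lem:formula} gives the
  two inclusions.
\end{proof}

\begin{remark}
  Periodic points bring nothing new. Let $B(S,A)\subset B(T,A)$. For almost
  every finite $T$-orbit $O$, summation of $(\one_E\circ S-\one_E)a$ over $O$
  gives $(|E\cap SO|-|E\cap O|)\,a=0$ for all $E$ in a countable algebra
  separating points. Hence $SO=O$. So automorphisms with the same
  coboundaries have the same finite orbits. On the union of these orbits they
  are conjugate by the map $T^nx\mapsto S^nx$, where $x$ is the least point of
  its orbit in a Borel linear order of $X$. If $S$ and $T$ are conservative,
  Theorem \ref{thm:eq} applies to the rest of the space. Thus \defin{if any
  two measure preserving automorphisms $S$ and $T$ have the same
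  coboundaries, then $S$ is isomorphic to some $T^\varepsilon$}.
\end{remark}

A one-sided inclusion also restricts the isomorphism type of $S$. By a
\defin{$k$-point extension} of $T$ we mean an automorphism
$(x,i)\mapsto(Tx,\pi_x(i))$ of $X\times\{1,\dots,k\}$, where the permutation
$\pi_x$ depends measurably on $x$. We identify $X\times\{1\}$ with $X$ and
denote entropy by $h$.

\begin{theorem}
  \label{thm:onesided}
  Let $\mu$ be nonatomic, let $S$ and $T$ be ergodic and measure preserving,
  and let $A\neq0$. If $B(S,A)\subset B(T,A)$, then $S$ or $S^{-1}$ is
  isomorphic to the first return map $R$ of an ergodic $k$-point extension of
  $T$ to $X\times\{1\}$, for some $k\geq1$. In particular, $h(S)=k\,h(T)$.
  Conversely, every such return map satisfies $B(R,A)\subset B(T,A)$.
\end{theorem}

\begin{proof}
  By Theorem \ref{thm:incl}, $S\in\Com(T)$. Order each $T$-orbit by time. The
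  points which are first or last in their $S$-orbit form a null set, by
  recurrence for $S$. So every $S$-orbit contained in $O_T(x)$ meets both
  $H_T(x)$ and its complement. It therefore meets the finite set
  $SH_T(x)\sd H_T(x)$. Hence the number $k$ of these $S$-orbits is finite,
  and it is constant by ergodicity of $T$.

  Let $Rx$ be the next point of $O_S(x)$ after $x$ in this order. Then $R$
  has the same orbits as $S$, and $H_R(x)=H_T(x)\cap O_S(x)$. Thus
  $S\in\Com(R)$, and by Lemma \ref{lem:katz} and ergodicity $S$ is isomorphic
  to $R$ or to $R^{-1}$.

  Consider the pairs $(x,O)$, where $O$ is an $S$-orbit in $O_T(x)$, and the
  map $(x,O)\mapsto(Tx,O)$. Numbering the orbits $O$ by their first appearance
  in $x,Tx,T^2x,\dots$ turns this map into a $k$-point extension of $T$. The
  set $X\times\{1\}$ consists of the pairs $(x,O_S(x))$, and the first return
  map to it is $R$. Since $R$ is ergodic and this set meets every orbit, the
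  extension is ergodic. Its entropy is $h(T)$, so Abramov's formula gives
  $h(R)=k\,h(T)$.

  Conversely, let $R$ be the return map of an ergodic $k$-point extension. It
  moves points forward along the $T$-orbits. There are $k$ orbits of the
  extension over $O_T(x)$, and each of them accounts for exactly one jump of
  $R$ into $H_T(x)$ from its complement. So $R\in\Com(T)$.
\end{proof}

\begin{example}
  Let $T$ be the product of a Bernoulli shift of finite positive entropy with
  the transposition of two points. Then $T$ is ergodic and $T^2$ is not. By
  Corollary \ref{cor:noncob} some $\Z/2\Z$-valued function is not a
  coboundary, and it defines an ergodic two-point extension of $T$. The
  corresponding $R$ is ergodic, satisfies $B(R,A)\subset B(T,A)$, and has
  entropy $2h(T)$. It is isomorphic to no power of $T$, since the powers with
  this entropy are not ergodic. So for general pairs the conclusion of
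  Kornfeld's theorem fails even up to isomorphism.
\end{example}

Formula \eqref{eq:formula} also decides when the transfer functions are
integrable. For $S\in\Com(T)$ let $N_S(x)=|SH_T(x)\sd H_T(x)|$.

\begin{cor}
  Let $T$ be ergodic, aperiodic and measure preserving, let $S$ be an
  automorphism, and let $0<p\leq\infty$. The equation $v\circ T-v=u\circ S-u$
  has a solution $v\in L_p$ for every bounded real $u$ if and only if
  $S\in\Com(T)$ and $N_S\in L_p$. For $p=1$ this means that $Sx=T^{n(x)}x$
  with an integrable function $n$.
\end{cor}

\begin{proof}
  Sufficiency is clear from \eqref{eq:formula}. For necessity, Theorem
  \ref{thm:incl} gives $S\in\Com(T)$, say $Sx=T^{n(x)}x$. For
  $u=\sign(n\circ S^{-1})$ the solution \eqref{eq:formula} equals $N_S$, and
  any other solution differs from it by a constant. Finally, for any
  automorphism of the form $Sx=T^{n(x)}x$ we have
  \begin{equation*}
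    |SH_T(x)\sd H_T(x)|
    =\sum_{j\geq1}\one_{\{n\geq j\}}(T^{-j}x)
    +\sum_{j\geq0}\one_{\{n<-j\}}(T^{j}x),
  \end{equation*}
  and the integral of the right side is $\int|n|\,d\mu$.
\end{proof}

The case $p=1$ is a cohomological description of the $L_1$ full group
introduced by Le Ma\^{\i}tre \cite{lemaitre}.

Since no invariant measure was used in Proposition \ref{prop:main}, we can
also treat the Borel setting of \cite{sanadhya} without commutativity. In
the next theorem there is no measure, and equations hold at every point.

\begin{theorem}
  Let $S$ and $T$ be Borel bijections of $X$, let all $T$-orbits be infinite,
  and let $A\neq0$. Denote by $Z$ the set of points at which $S$ does not
  commensurate $T$. Every $A$-valued Borel coboundary of $S$ is a Borel
  coboundary of $T$ if and only if some Borel set meets each $T$-orbit in $Z$
  exactly once.
\end{theorem}

\begin{proof}
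  The set $Z$ is Borel and $T$-invariant. Suppose it has a Borel transversal.
  On $Z$ we solve $v\circ T-v=u\circ S-u$ by putting $v=0$ on the transversal
  and summing along the orbits. Outside $Z$ we use \eqref{eq:formula}.

  Suppose there is no transversal. By a theorem of Shelah and Weiss
  \cite{shelahweiss}, there is then a probability measure $\nu$ on $Z$ for
  which $T$ is a conservative automorphism. Let $\gamma_1,\gamma_2,\dots$ list
  the group generated by $S$ and $T$, and put
  $\mu=\sum_i2^{-i}\nu\circ\gamma_i$. Both $S$ and $T$ are automorphisms of
  $(X,\mu)$. If the inclusion of Borel coboundaries held, Proposition
  \ref{prop:main} would give sets $Y_j$ as in Lemma \ref{lem:recur} covering
  $\mu$-almost all of $X$, and hence $\nu$-almost all of $X$. That lemma,
  applied to $\nu$, would give $\nu(Z)=0$, which is false.
\end{proof}

\section{Nonabelian coefficients}
\label{sec:nonabelian}

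The abelian results become available through a standard reduction to
subgroups.

\begin{lemma}
  \label{lem:subgroup}
  Let $G_0$ be a closed subgroup of a Polish group $G$. If $f\in B(T,G)$ takes
  its values in $G_0$, then $f\in B(T,G_0)$.
\end{lemma}

\begin{proof}
  There is a Borel map $s:G\to G$ which is constant on the cosets $gG_0$ and
  satisfies $s(g)\in gG_0$, see \cite{kechris} (Theorem 12.17). If
  $v(Tx)=v(x)f(x)$, then $s\circ v$ is $T$-invariant. So $(s\circ v)^{-1}v$ is
  a transfer function of $f$ with values in $G_0$.
\end{proof}

Let $S\in\Com(T)$ and $f(x)=u(x)^{-1}u(Sx)$. Identify $O_T(x)$ with $\Z$ by
$T^nx\leftrightarrow n$, so that $S$ becomes a permutation $\sigma$ of $\Z$.
The formal product of the values of $f$ along the orbit is a two-sided
infinite word with the letters
\begin{equation*}
  \ell_{2n}=u(n)^{-1},\qquad \ell_{2n+1}=u(\sigma n).
\end{equation*}
The letters in positions $2n+1$ and $2\sigma(n)$ are mutually inverse, and
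we join these positions by a \defin{chord}. Each position is an end of
exactly one chord. We call $S$ \defin{noncrossing} if, for almost every $x$,
there are no chords $\{q_1,q_3\}$ and $\{q_2,q_4\}$ with $q_1<q_2<q_3<q_4$.

\begin{theorem}
  \label{thm:noncross}
  Let $G$ be a nonabelian Polish group, let $T$ be conservative and
  aperiodic, and let $S$ be any automorphism. Then $B(S,G)\subset B(T,G)$ if
  and only if $S$ belongs to $\Com(T)$ and is noncrossing.
\end{theorem}

\begin{proof}
  ``If''. Call a position \defin{open at} $q$ if it is less than $q$ and the
  other end of its chord is at least $q$. The number of positions open at
  $2n$ is $|SH_T(T^nx)\sd H_T(T^nx)|$. So finitely many positions are open at
  each $q$. Let $P_q$ be the product of their letters from left to right. We
  claim that $P_{q+1}=P_q\ell_q$. This is clear if $q$ is the left end of its
  chord. If it is the right end, then the left end is the last position open
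  at $q$, because chords do not cross. Its letter cancels $\ell_q$, which
  proves the claim. Thus the measurable function $v(x)=P_0$ satisfies
  \begin{equation*}
    v(Tx)=P_2=P_0\ell_0\ell_1=v(x)f(x).
  \end{equation*}

  ``Only if''. Let $A$ be the closure of a nontrivial cyclic subgroup of $G$.
  By Lemma \ref{lem:subgroup} we have $B(S,A)\subset B(T,A)$, so
  $S\in\Com(T)$ by Theorem \ref{thm:incl}.

  Suppose that crossings occur on a set of positive measure. There are only
  countably many possibilities for their positions. After a shift, we
  therefore find a set $F$ of positive measure, a number $L$ and integers
  $i,j,i',j'$ in $[0,L)$, $i\neq j$, such that
  \begin{equation*}
    ST^{i'}x=T^ix,\qquad ST^{j'}x=T^jx\qquad(x\in F),
  \end{equation*}
  and the chords $\{2i,2i'+1\}$ and $\{2j,2j'+1\}$ cross. As $T$ is aperiodic,
  we may shrink $F$ so that $F,TF,\dots,T^{L-1}F$ are disjoint.

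  Take noncommuting $g_1,g_2\in G$ and an arbitrary set $E\subset F$. Put
  $u=g_1$ on $T^iE$, $u=g_2$ on $T^jE$, and $u=1$ elsewhere. The coboundary
  $f=u^{-1}(u\circ S)$ equals $1$ outside $E\cup TE\cup\dots\cup T^{L-1}E$.
  For $x\in E$ the product
  \begin{equation*}
    c=f(x)f(Tx)\cdots f(T^{L-1}x)
  \end{equation*}
  consists of the four letters $g_1,g_1^{-1},g_2,g_2^{-1}$, with the indices
  $1$ and $2$ alternating. So $c\neq1$, and $c$ depends neither on $x$ nor on
  $E$. Define
  \begin{equation*}
    b(T^kx)=f(T^kx)\cdots f(T^{L-1}x)\qquad(x\in E,\ 1\leq k<L),
  \end{equation*}
  and $b=1$ at all other points. Then $b(y)^{-1}f(y)b(Ty)$ equals $c$ on $E$
  and $1$ outside $E$. By hypothesis $f$ has a transfer function $v$ with
  respect to $T$. So this two-valued function has the transfer function
  $vb$. By Lemma \ref{lem:subgroup} it is a coboundary in the closed abelian
  group generated by $c$. As $E\subset F$ was arbitrary, this contradicts
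  Corollary \ref{cor:noncob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonab}]
  By Theorem \ref{thm:noncross}, $S$ is noncrossing. So the positions lying
  between the ends of a chord are joined only to each other. Apply this to
  the chord with ends $2n+1$ and $2\sigma(n)$. If $\sigma(n)>n+1$, then
  $\sigma$ permutes the set $\{n+1,\dots,\sigma(n)-1\}$. If $\sigma(n)\leq n$,
  then $\sigma$ permutes the set $\{\sigma(n),\dots,n\}$. In either case $S$
  has a finite orbit in $O_T(x)$. Since $S$ is aperiodic, for almost every
  $x$ we have $\sigma(n)=n+1$ for all $n$, i.e.\ $S=T$.
\end{proof}

\end{document}
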